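\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\eps{\varepsilon}\def\p{\partial}\def\d{\mathrm d}\def\e{\mathrm e}
\def\R{\mathbb R}\def\E{\mathbb E}
\def\cL{\mathcal L}\def\cW{\mathcal W}\def\cT{\mathcal T}\def\cK{\mathcal K}
\def\cU{\mathcal U}\def\cF{\mathcal F}\def\cR{\mathcal R}
\def\sL{\mathscr L}\def\sB{\mathscr B}\def\sC{\mathscr C}\def\sA{\mathscr A}
\def\sY{\mathsf Y}\def\sfr{\mathsf r}\def\bK{\mathbf K}
\def\Lip{\mathrm{Lip}}
\newcommand{\wt}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Fully coupled slow-fast McKean-Vlasov equations]{Sharp averaging rate and normal deviations for fully coupled slow-fast McKean-Vlasov equations with correlated noise}
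\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study slow-fast McKean-Vlasov systems whose coefficients depend on the joint law of the two components, whose fast equation depends on the slow state, and whose noises may be correlated and degenerate. Under Lipschitz and dissipativity conditions alone, we prove strong averaging with the optimal rate. For smooth coefficients we prove a functional central limit theorem with the optimal weak rate, allowing the slow diffusion coefficient to depend on the law of the fast motion. In that case the initial layer leaves a trace in the limit: the normalized error starts from zero, but its limit starts from a conditionally Gaussian random variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an $n$-dimensional Brownian motion and $(\xi,\eta)$ an independent random vector in $\R^d=\R^{d_1}\times\R^{d_2}$. We study the system
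\begin{equation}\label{sde}
\left\{\begin{aligned}
\d X^\eps_t&=F(V^\eps_t,\pi^\eps_t)\d t+G(X^\eps_t,\pi^\eps_t)\d W_t,&&X^\eps_0=\xi,\\
\d Y^\eps_t&=\frac1\eps c(V^\eps_t,\pi^\eps_t)\d t+\frac1{\eps^2}b(V^\eps_t,\pi^\eps_t)\d t+\frac1\eps\sigma(V^\eps_t,\pi^\eps_t)\d W_t,\quad&&Y^\eps_0=\eta,
\end{aligned}\right.
\end{equation}
where $V^\eps=(X^\eps,Y^\eps)$, $\pi^\eps_t=\cL(V^\eps_t)$ is the joint law, and $0<\eps\le1$. The same $W$ drives both equations, so any correlation between the two noises is allowed. No ellipticity is assumed.

Such a system describes a typical particle of a mean-field population whose state has a slow and a fast part. The averaging principle replaces $X^\eps$ by the solution $\bar X$ of a closed equation. The two basic problems are to find the size of $X^\eps-\bar X$ and the limit of
$$Z^\eps:=(X^\eps-\bar X)/\eps .$$

When the law of the fast motion does not enter the coefficients, the optimal strong rate was found in \cite{RSX} and the central limit theorem in \cite{HLLS}; see \cite{RX} for classical equations. Our starting point is the paper of Li and Xie \cite{LX}. They allowed dependence on both marginal laws and a common noise, but required that
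\begin{itemize}
\item[(a)] $b$ and $\sigma$ do not depend on the slow state $x$.
\end{itemize}
For smooth coefficients they obtained $\sup_t\E|X^\eps_t-\bar X_t|^2\le C\eps^2$. Their central limit theorem, which has weak rate $\eps$ for the one-time marginals, requires in addition that
\begin{itemize}
\item[(b)] $G$ does not depend on the law of the fast motion.
\end{itemize}
Xiang and Qiao \cite{XQ1,XQ2} obtained $L^p$ estimates and convergence in path space, for independent noises and still under (a) and (b).

For the averaging principle, (a) has since been removed. Hou, Li and Xie \cite{HLX} identified the limit, with rates, for H\"older coefficients and independent non-degenerate noises. Sheng, Wu and Yin \cite{SWY} obtained the optimal $L^2$ rate for Lipschitz coefficients depending on the joint law, even for forward-backward systems. They assume independent noises, (b), and $c=0$. Related averaging results are in \cite{AO,HHLY}. We know of no central limit theorem with dependence on the fast law in which (a) or (b) is dropped.

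We drop both. {\bf Theorem \ref{main1}} gives the optimal rate $\eps$ for \eqref{sde} in $L^q(\Omega;C[0,T])$, assuming only Lipschitz continuity and dissipativity. The main obstacle is the common noise. One cannot condition on the slow path, the cross derivative of the corrector is not available, and freezing the slow variable over a mixing window loses a factor $\sqrt{\log(1/\eps)}$. We remove this loss by a coupling. It decorrelates the two components one fast time step at a time, and compensates the effect on the slow component by a small rotation of the noise over a much longer interval.

{\bf Theorem \ref{main2}} is the central limit theorem for \eqref{sde}, in path space and with the optimal weak rate. Without (b), the limit equation has an additional diffusion term and a nonzero random initial value, and $Z^\eps$ is in general not tight in $C[0,T]$. We use no equation on the Wasserstein space. Instead, the first correction of $\pi_t^\eps$ is obtained from a Volterra equation in the fast time.

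Several ideas are borrowed. Viewing \eqref{sde} as a non-autonomous classical equation is the approach of \cite{HLX}, and the joint equilibrium law used below appears in \cite{HLX,SWY}. Martingale approximation replaces the Poisson equation in \cite{SWY}; our dyadic version follows \cite{PU,Le}. The use of correctors in Section 5 follows \cite{PV,RX,LX}.

Section 2 states the results, and Section 3 treats the frozen equation. The two theorems are proved in Sections 4 and 5.

\medskip
\noindent{\bf Notations.} We write $v=(x,y)$ and $\wt v=1+|v|$. The norm of $L^r(\Omega)$ is $\|\cdot\|_r$, and $\cW_2$ is the Wasserstein distance. The filtration generated by $(\xi,\eta)$ and $W$ is $(\cF_t)$. The space $C_b^k$ consists of bounded functions with bounded continuous derivatives up to order $k$. We write $f\in\Lip_k$ if $|f(v)-f(v')|\le C(\wt v+\wt{v'})^k|v-v'|$.

The horizon $T$ is fixed. The constants $C,\lambda>0$ do not depend on $\eps$; from line to line $C$ may increase and $\lambda$ may decrease. In the proofs $\eps$ is small, the other values being trivial. We put
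$$m_\eps(t)=\eps\big(1+|\log(t+\eps^2)|\big)+\e^{-\lambda t/\eps^2}.$$
Then $m_\eps\ge\eps$, and for $r\le t\le T$,
\begin{equation}\label{m}
\int_0^Tm_\eps(s)^2\d s\le C\eps^2,\qquad \e^{-\lambda(t-r)/\eps^2}m_\eps(r)\le Cm_\eps(t).
\end{equation}

\section{Main results}

For $q\ge2$ we use the following assumption.

\medskip
\noindent{\bf (H$_q$)} We have $\xi,\eta\in L^q$, and $F,G,c,b,\sigma$ are Lipschitz in $(v,\pi)$ for the distance $|\cdot|+\cW_2$. There are $c_2>c_1\ge0$ such that
\begin{multline}\label{H}
2(y-y')\cdot\big(b(x,y,\pi)-b(x,y',\pi')\big)+(q-1)|\sigma(x,y,\pi)-\sigma(x,y',\pi')|^2\\
\le c_1\|Y-Y'\|_2^2-c_2|y-y'|^2
\end{multline}
for all $x,y,y'$, whenever $\pi=\cL(X,Y)$ and $\pi'=\cL(X,Y')$ with $X,Y,Y'\in L^2$.

\medskip
The dissipativity condition of \cite{LX} implies \eqref{H} with $q=4$. Let $\zeta^{x,\pi}$ be the invariant measure of the classical equation
\begin{equation}\label{frozen}
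\d Y_s=b(x,Y_s,\pi)\d s+\sigma(x,Y_s,\pi)\d B_s ,
\end{equation}
where $B$ is a Brownian motion. By Lemma \ref{eq}, for every $\mu$ with finite second moment there is a unique such $\pi=\Pi(\mu)$ with $\pi(\d x,\d y)=\mu(\d x)\zeta^{x,\pi}(\d y)$. The averaged equation is
\begin{equation}\label{ave}
\d\bar X_t=\bar F_t(\bar X_t)\d t+G_t(\bar X_t)\d W_t,\qquad\bar X_0=\xi .
\end{equation}
Here and below $\bar\mu_t=\cL(\bar X_t)$, $\bar\pi_t=\Pi(\bar\mu_t)$, $\zeta^x_t=\zeta^{x,\bar\pi_t}$, and $h_t=h(\cdot,\bar\pi_t)$ for each coefficient $h$. A bar over a function of $v$ denotes its average at the current time: $\bar f_t(x)=\int f(x,y)\zeta_t^x(\d y)$.

\begin{theorem}[Strong convergence]\label{main1}
Assume {\bf (H$_q$)} for some $q\ge2$. Then
$$\Big\|\sup_{t\le T}|X^\eps_t-\bar X_t|\Big\|_q\le C\eps,\qquad \cW_2(\pi^\eps_t,\bar\pi_t)\le Cm_\eps(t)\quad(0\le t\le T).$$
\end{theorem}

To describe the limit of $Z^\eps$, let $\cT$ be the space of $C^3$ functions on $\R^d$, modulo constants, with $\|f\|_\cT:=\|\nabla f\|_{C^2_b}<\infty$. Its dual is $(\cT^*,\|\cdot\|_*)$. Note that $\|\pi-\pi'\|_*\le\cW_2(\pi,\pi')$.

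\medskip
\noindent{\bf (S)} Uniformly in $\pi$, we have $\nabla c(\cdot,\pi)\in C_b^1$ and $\nabla h(\cdot,\pi)\in C^3_b$ for $h=F,G,b,\sigma$. Each such $h$ has a linear functional derivative $Dh(v,\pi)\in\cT$, that is,
$$h(v,\pi')-h(v,\pi)=\int_0^1(\pi'-\pi)\big(Dh(v,\pi+\theta(\pi'-\pi))\big)\d\theta .$$
As a $\cT$-valued map, $Dh$ is uniformly Lipschitz in $\pi$ and uniformly $C^2_b$ in $v$.

\medskip
The gradient of $Dh(v,\pi)$ is the Lions derivative. For $\rho\in\cT^*$ put $h_t[\rho](v)=\rho(Dh(v,\bar\pi_t))$, and define
\begin{gather*}
\sL_t=b_t\cdot\p_y+\tfrac12\sigma_t\sigma_t^*:\p_y^2,\qquad
\sB_t[\rho]=b_t[\rho]\cdot\p_y+\sigma_t[\rho]\sigma_t^*:\p_y^2,\\
\sC_t=c_t\cdot\p_y+G_t\sigma_t^*:\p_x\p_y .
\end{gather*}
For $f\in\cT$, let $\Phi^f_t$ be the solution \eqref{Phi} of the classical Poisson equation
$$\sL_t\Phi_t^f=-(f-\bar f_t),\qquad\Phi^f_t(x,0)=0 .$$
For $Z\in L^2(\Omega;\R^{d_1})$, let $\rho=\sfr_t(Z)\in\cT^*$ be the unique solution (Lemma \ref{res}) of
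\begin{equation}\label{rho}
\rho(f)=\E\big[\nabla\bar f_t(\bar X_t)\cdot Z\big]+\bar\pi_t\big((\sB_t[\rho]+\sC_t)\Phi^f_t\big),\qquad f\in\cT .
\end{equation}
With $\Phi_t=\Phi_t^{F_t}$, set
\begin{gather*}
P_t[\rho]=F_t[\rho]+(\sB_t[\rho]+\sC_t)\Phi_t,\\
\Theta_t=\p_y\Phi_t\,\sigma_t,\qquad H_t=\Theta_t-\bar\Theta_t,\qquad\Sigma_t=\overline{H_tH_t^*}.
\end{gather*}

The initial layer is described by $\pi^0_s=\cL(\xi,Y^0_s)$, where
$$\d Y^0_s=b(\xi,Y^0_s,\pi^0_s)\d s+\sigma(\xi,Y^0_s,\pi^0_s)\d B_s,\qquad Y_0^0=\eta .$$
Put
\begin{gather*}
\Gamma_s(x)=G(x,\pi^0_s)-G(x,\bar\pi_0),\qquad Q(x)=\int_0^\infty\Gamma_s\Gamma_s^*(x)\d s,\\
N^\eps_t=\frac1\eps\int_0^t\Gamma_{s/\eps^2}(\xi)\d W_s .
\end{gather*}
By Lemma \ref{eq}, $|\Gamma_s|\le C\e^{-\lambda s}$. Let $\tilde W$ be a Brownian motion and $\mathcal N$ a standard Gaussian vector, independent of each other and of $(\xi,\eta,W)$. The limit equation is
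\begin{equation}\label{lim}
\begin{aligned}
\d\bar Z_t&=\big(\nabla\bar F_t\,\bar Z_t+\overline{P_t[\rho_t]}\big)\d t+\big(\nabla G_t\,\bar Z_t+G_t[\rho_t]+\bar\Theta_t\big)\d W_t+\Sigma_t^{1/2}\d\tilde W_t,\\
\rho_t&=\sfr_t(\bar Z_t),\qquad \bar Z_0=Q(\xi)^{1/2}\mathcal N,
\end{aligned}
\end{equation}
where all functions of $x$ are evaluated at $\bar X_t$.

\begin{theorem}[Central limit theorem]\label{main2}
Assume {\bf (S)}. Assume also either {\bf (H$_9$)}, or {\bf (H$_4$)} together with boundedness of $G,\sigma,c$. Then \eqref{lim} has a unique square integrable solution, and the following hold.

{\rm(i)} For $t\in[0,T]$ and $\phi:\R^{d_1}\to\R$ with $\|\nabla\phi\|_{C_b^2}\le1$,
$$|\E\phi(Z^\eps_t)-\E\phi(\bar Z_t)|\le C\eps+C\,\E\int_{t/\eps^2}^\infty|\Gamma_s(\xi)|^2\d s .$$

{\rm(ii)} For $t\in[\eps^{3/2},T]$, we have $\|\pi^\eps_t-\bar\pi_t-\eps\rho_t\|_*\le C\eps^2(1+|\log t|)^2$.

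{\rm(iii)} The triple $(W,\bar X,Z^\eps+N^\eps_\infty-N^\eps)$ converges in law to $(W,\bar X,\bar Z)$ in $C[0,T]$. In particular $Z^\eps\Rightarrow\bar Z$ in $C[\delta,T]$ for every $\delta>0$. Convergence holds in $C[0,T]$ if $Q(\xi)=0$ a.s. Otherwise $Z^\eps$ is not tight in $C[0,T]$.
\end{theorem}

\begin{remark}
(i) The laws $\pi^0_s$ and $\bar\pi_0$ have the same first marginal. So under (b) we have $\Gamma=0$ and $\bar Z_0=0$, and the rate $\eps$ is uniform on $[0,T]$.

(ii) The bound in (i) also holds for $|\varphi(\cL(Z^\eps_t))-\varphi(\cL(\bar Z_t))|$, as considered in \cite{LX}, if the Lions derivative of $\varphi$ is bounded in $C^2_b$. Indeed, one integrates the linear derivative of $\varphi$ along the segment joining the two laws.

(iii) We need four derivatives in $y$ and two in the measure, against six and three in \cite{LX,XQ2}. On the other hand, our regularity is joint in the variables, and for unbounded $G,\sigma,c$ our dissipativity and moment conditions are stronger. We do not claim that the exponent $9$ is optimal, and we obtain no rate for non-smooth test functions.
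\end{remark}

\begin{example}
Let $d_1=d_2=n=1$, $b=-y$, $\sigma=1$, $\xi=0$ and $\eta=1$.

(i) If $F=y$ and $G=c=0$, then $Z^\eps_t=W_t+\eps(1-Y^\eps_t)$ and $\bar Z=W$. Since $\E Z^\eps_t=\eps(1-\e^{-t/\eps^2})$, both the strong and the weak rate are optimal.

(ii) If $F=0$, $G=\int y\,\d\pi$ and $c$ is constant, then
$$Z^\eps_t=cW_t+(\eps^{-1}-c)\int_0^t\e^{-s/\eps^2}\d W_s .$$
The limit is $\bar Z_t=\mathcal N/\sqrt2+cW_t$. Both terms would vanish under (b).
\end{example}

\section{Frozen equation, Poisson equation and auxiliary estimates}

We assume {\bf (H$_q$)} throughout. Since $\sigma$ is Lipschitz, \eqref{H} remains true, with new constants $c_2>c_1$, when $q$ is replaced by a slightly larger number. We fix such a $p>q$.

\begin{lemma}\label{comp}
Let $\kappa>0$, let $X,X',e,\tilde e$ be adapted, and let $\pi_t,\pi'_t$ be deterministic. Suppose that
\begin{align*}
\d Y&=\kappa\big(b(X,Y,\pi)+e\big)\d t+\sqrt\kappa\big(\sigma(X,Y,\pi)+\tilde e\big)\d W,\\
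\d Y'&=\kappa\, b(X',Y',\pi')\d t+\sqrt\kappa\,\sigma(X',Y',\pi')\d W .
\end{align*}
Then for $2\le r\le p$, provided the norms are finite,
$$\frac1\kappa\frac{\d}{\d t}\|Y-Y'\|_r^2\le-2\lambda\|Y-Y'\|_r^2+C\big(\|X-X'\|_r^2+\|e\|_r^2+\|\tilde e\|_r^2+\cW_2(\pi,\pi')^2\big).$$
The last term can be omitted if $r=2$, $\pi_t=\cL(X_t,Y_t)$ and $\pi'_t=\cL(X'_t,Y'_t)$.
\end{lemma}

\begin{proof}
Replace $(X,\pi)$ by $(X',\pi')$ in the first equation, and absorb the change in $e,\tilde e$. Apply It\^o's formula to $|Y-Y'|^r$, then \eqref{H} with equal measures, then the inequalities of Young and H\"older. For the last assertion, replace $(X,\pi)$ by $(X',\cL(X',Y))$ instead, and use $c_1<c_2$.
\end{proof}

Comparison with the zero process gives moment bounds that are uniform in $\kappa$. Now take $B$ two-sided. By Lemma \ref{comp}, the solutions of \eqref{frozen} started from $0$ at time $-i$ converge in $L^p$, as $i\to\infty$, to a stationary solution $\sY^{x,\pi}_s$. Its law is $\zeta^{x,\pi}$, and it is Lipschitz in $(x,\pi)$ as an $L^p$-valued map.

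\begin{lemma}\label{eq}
The map $\Pi$ is well defined and Lipschitz. Equation \eqref{ave} has a unique solution. The functions $h_t$ and $\bar F_t$ are uniformly Lipschitz in space and uniformly $\frac12$-H\"older in $t$. Moreover $\cW_2(\pi^0_s,\bar\pi_0)\le C\e^{-\lambda s}$.
\end{lemma}

\begin{proof}
Take $X\sim\mu$ independent of $B$. By It\^o's formula, stationarity and \eqref{H}, the map $Y\mapsto\sY_0^{X,\cL(X,Y)}$ is a contraction of $L^2$ with constant $\sqrt{c_1/c_2}$. Its fixed points correspond to the solutions of $\pi=\mu(\d x)\zeta^{x,\pi}(\d y)$, so $\Pi$ is well defined.

Apply the last assertion of Lemma \ref{comp} to two such stationary solutions, with $X,X'$ optimally coupled. This shows that $\Pi$ is Lipschitz. Applying it to $Y^0$ and a stationary solution gives the bound for $\pi_s^0$. Thus \eqref{ave} is a McKean-Vlasov equation with Lipschitz coefficients, and $\cW_2(\bar\pi_t,\bar\pi_s)\le C|t-s|^{1/2}$.
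\end{proof}

Let $R^t_s$, $s\ge0$, be the semigroup on $\R^d$ generated by $\sL_t$; it does not move $x$.

In the rest of this section the assumptions of Theorem \ref{main2} hold. We put $\iota=0$ in the bounded case and $\iota=1$ otherwise, so that
$$q=4+5\iota,\qquad |G|+|\sigma|+|c|\le C\wt v^\iota$$
for all the measures that occur below. By {\bf (S)},
\begin{equation}\label{taylor}
\begin{gathered}
\|h_t[\rho]\|_{C_b^2}\le C\|\rho\|_*,\qquad \|h(\cdot,\pi)-h_t\|_{C^2_b}\le C\|\pi-\bar\pi_t\|_*,\\
\big|h(\cdot,\pi)-h_t-h_t[\pi-\bar\pi_t]\big|\le C\cW_2(\pi,\bar\pi_t)^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{reg}
The following hold uniformly in $t\le T$.

{\rm(i)} If $k\le3$ and $\|\nabla f\|_{C_b^k}\le1$, then $\|\nabla R^t_sf\|_{C^k_b}\le C$ and $\|\p_yR^t_sf\|_{C^k_b}\le C\e^{-\lambda s}$.

{\rm(ii)} For $1\le j\le3$, the $j$-th derivative of $x\mapsto\sY_0^{x,\bar\pi_t}$ exists and is bounded and continuous in $L^{q/j}$.

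{\rm(iii)} If $\|f\|_\cT\le1$, then $\|\bar f_t\|_\cT\le C$, and $|\nabla^j(R^t_sf-\bar f_t)|\le C\wt v\e^{-\lambda s}$ for $0\le j\le2$.
\end{lemma}

\begin{proof}
Let $Y_s(v)$ solve \eqref{frozen} with $\pi=\bar\pi_t$ and $Y_0=y$. A derivative of $Y_s(v)$ of order $j\le4$ solves a linear equation with homogeneous part $\d U=\p_yb_tU\d s+\p_y\sigma_tU\d B$. Its source terms are bounded multiples of products of derivatives of $x$ and of lower order derivatives of $Y_s(v)$, of total order $j$.

By \eqref{H} the homogeneous equation contracts exponentially in $L^p$. By the conditional Jensen inequality it also contracts in $L^r$ for $1\le r\le p$. On each interval $[i,i+1]$, the Burkholder-Davis-Gundy (BDG) inequality bounds the contribution of the source by the $L^r$ norm of its supremum. By induction on $j$, the supremum over $[i,i+1]$ of the derivative is therefore bounded in $L^{p/j}$. It is $O(\e^{-\lambda i})$ if one of the differentiations is in $y$, because then every product contains a decaying factor. The chain rule gives (i).

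The solutions started at times $-i$ and $-i-1$ differ only through their values at time $-i$. So the difference of their $j$-th derivatives in $x$, $j\le3$, is controlled by derivatives of the flow of order at most $4$ that involve $y$. It is thus $O(\e^{-\lambda i})$ in $L^1$, locally uniformly in $x$. Together with the bounds in $L^{p/j}$, this gives (ii), and hence the bound for $\bar f_t$.

The case $j=0$ of (iii) follows from Lemma \ref{comp}. The cases $j=1,2$ follow by interpolation on unit balls with the bounded third derivatives.
\end{proof}

Consequently the Poisson equation is solved by
\begin{equation}\label{Phi}
\Phi^f_t(x,y)=\int_0^\infty\big(R^t_sf(x,y)-R^t_sf(x,0)\big)\d s,
\end{equation}
and $\|\p_y\Phi^f_t\|_{C_b^2}\le C\|f\|_\cT$, $\|\p_y\Phi_t\|_{C^3_b}\le C$.

We next study the feedback of the law on itself. For $\rho\in\cT^*$ and a bounded measurable $\varrho:[0,S]\to\cT^*$, define
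$$\cK_t\rho(f)=\bar\pi_t(\sB_t[\rho]\Phi^f_t),\qquad
(\bK_t\varrho)(s)(f)=\int_0^s\bar\pi_t\big(\sB_t[\varrho(r)]R^t_{s-r}f\big)\d r .$$

\begin{lemma}\label{res}
The operator $I-\cK_t$ has a bounded inverse on $\cT^*$. For all small $\lambda\ge0$, the operator $I-\bK_t$ has a bounded inverse for the norm $\sup_{s\le S}\e^{\lambda s}\|\varrho(s)\|_*$. The bounds are uniform in $t$ and $S$.
\end{lemma}

\begin{proof}
Let $(X,Y_s)$ be a stationary frozen process with law $\bar\pi_t$. With coefficients evaluated at $(X,Y_s)$, solve
$$\d U_s=\big(\p_yb_tU_s+b_t[\varrho(s)]\big)\d s+\big(\p_y\sigma_tU_s+\sigma_t[\varrho(s)]\big)\d B_s,\qquad U_0=0 .$$
Apply It\^o's formula to $\p_yR^t_{s-r}f(X,Y_r)\cdot U_r$, and use the backward equation differentiated in $y$. The drift reduces to $\sB_t[\varrho(r)]R^t_{s-r}f$. Hence
\begin{equation}\label{rep}
(\bK_t\varrho)(s)(f)=\E[\p_yf(X,Y_s)\cdot U_s].
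\end{equation}
By dissipativity, $\sup_s\e^{\lambda s}\|U_s\|_2\le C\sup_s\e^{\lambda s}\|\varrho(s)\|_*$.

Suppose now that $\varrho(s)(f)=\E[\p_yf(X,Y_s)\cdot U'_s]$ for some $U'$. Use \eqref{H} for $(y+\theta a,Y_s+\theta U'_s)$ and $(y,Y_s)$, divide by $\theta^2$, and let $\theta\to0$. This gives
$$2a\cdot\big(\p_yb_t\,a+b_t[\varrho(s)]\big)+\big|\p_y\sigma_t\,a+\sigma_t[\varrho(s)]\big|^2\le c_1\|U'_s\|_2^2-c_2|a|^2 .$$
Therefore $\frac{\d}{\d s}\|U_s\|_2^2\le c_1\|U'_s\|_2^2-c_2\|U_s\|_2^2$, and
$$\sup_s\e^{\lambda s}\|U_s\|_2\le\vartheta\sup_s\e^{\lambda s}\|U'_s\|_2,\qquad \vartheta^2=\frac{c_1}{c_2-2\lambda}<1 .$$
By \eqref{rep} this can be iterated, so $\|\bK_t^j\|\le C\vartheta^{j-1}$. If $\varrho\equiv\rho$ is constant, then $(\bK_t^j\varrho)(s)\to\cK_t^j\rho$ as $s\to\infty$, by Lemma \ref{reg}(i). Taking $\lambda=0$ gives $\|\cK^j_t\|\le C\vartheta^{j-1}$. Both Neumann series converge.
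\end{proof}

\begin{lemma}\label{time}
We have $\|\bar\pi_t-\bar\pi_s\|_*\le C|t-s|$ and $|\p_y(\Phi_t-\Phi_s)|\le C\wt v^\iota|t-s|$. The second bound also holds for $\Phi^f$ when $\|f\|_\cT\le1$.
\end{lemma}

\begin{proof}
Let $\|f\|_\cT\le1$ and $\rho=\bar\pi_s-\bar\pi_t$. Since $\bar\pi_s(\sL_s\Phi^f_t)=0$,
$$\rho(f)=(\bar\mu_s-\bar\mu_t)(\bar f_t)+\bar\pi_s\big((\sL_s-\sL_t)\Phi^f_t\big).$$
The first term is $O(|t-s|)$ by It\^o's formula. The second is $\cK_t\rho(f)+O(\cW_2(\bar\pi_s,\bar\pi_t)^2)$ by \eqref{taylor}. Lemma \ref{res} gives the first claim.

By \eqref{taylor} again, $g:=\sL_t(\Phi_s-\Phi_t)$ satisfies $|\p_yg|\le C\wt v^\iota|t-s|$, because
$$g=(\sL_t-\sL_s)\Phi_s+(F_t-F_s)-(\bar F_t-\bar F_s).$$
Since $\p_y(\Phi_t-\Phi_s)=\int_0^\infty\p_yR^t_rg\,\d r$, the second claim follows from the decay of $\p_yY_r(v)$ in $L^2$. The proof for $\Phi^f$ is the same.
\end{proof}

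By Lemma \ref{time} and interpolation, the coefficients in \eqref{rho} and \eqref{lim} are continuous in $t$. By Lemma \ref{res}, the map $\sfr_t:L^2\to\cT^*$ is affine and uniformly Lipschitz. Picard iteration therefore gives a unique solution of \eqref{lim}, and $\rho_t$ is bounded and continuous in $t$.

\section{Strong convergence with the optimal rate}

In this section only {\bf (H$_q$)} is assumed. Let $\hat V=(\bar X,\hat Y)$, where
\begin{equation}\label{hat}
\d\hat Y_t=\eps^{-2}b_t(\hat V_t)\d t+\eps^{-1}\sigma_t(\hat V_t)\d W_t,\qquad\hat Y_0=\eta .
\end{equation}
We regard \eqref{ave} and \eqref{hat} as a classical equation with given time-dependent coefficients.

\subsection{Strong fluctuation estimate}

\begin{lemma}\label{key}
Let $V=(X,Y)$ solve this classical equation with $V_s=v$. For $s\le t\le T$,
$$\cW_2\big(\cL(V_t),\,\cL(X_t)(\d x)\zeta^x_t(\d y)\big)\le C\wt v\,m_\eps(t-s).$$
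\end{lemma}

\begin{proof}
Here $O(\delta)$ denotes a quantity whose $L^2$ norm is at most $C\wt v\delta$. We have $\|V_r\|_p\le C\wt v$ and $\|X_r-X_{r'}\|_p\le C\wt v|r-r'|^{1/2}$. Put $\tau=t-s$, and for integers $0\le k\le\tau/\eps^2$ let
$$\mathsf P_k=\cL(X_t,Y_{t-k\eps^2})R^t_k .$$
Thus $\mathsf P_0=\cL(V_t)$. Lemma \ref{comp} gives, with a $\lambda$ that stays fixed in this proof,
\begin{equation}\label{contr}
\cW_2\big(\cL(\chi,\upsilon)R^t_k,\cL(\chi',\upsilon')R^t_k\big)\le C\|\chi-\chi'\|_2+\e^{-\lambda k}\|\upsilon-\upsilon'\|_2
\end{equation}
for all random vectors. In particular, $\mathsf P_k$ is within $C\wt v\e^{-\lambda k}$ of the target measure.

{\it Step 1: reduction to a coupling problem.} Fix $k$, and put $a=t-(k+1)\eps^2\ge s$, $I=[a,a+\eps^2]$ and $\omega(r)=\eps^{-1}(W_{a+\eps^2r}-W_a)$ for $r\in[0,1]$. Let $S(x,y,\omega)$ be a measurable version of the solution at time $1$ of \eqref{frozen}, with $\pi=\bar\pi_t$, initial value $y$ and driving path $\omega$. Then
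$$Y_{a+\eps^2}=S(V_a,\omega)+O(\eps\sqrt{k+1}).$$
Let $W'$ and $\omega'$ be any two independent Brownian motions, and let $V'$ be the solution driven by $W'$. Then $\mathsf P_{k+1}=\cL(X'_t,S(X'_t,Y'_a,\omega'))R^t_k$, and
$$S(X'_t,Y'_a,\omega')=S(V'_a,\omega')+O(\eps\sqrt{k+1}).$$
By \eqref{contr},
\begin{multline}\label{step}
\cW_2(\mathsf P_k,\mathsf P_{k+1})\le C\wt v\eps\sqrt{k+1}\,\e^{-\lambda k}\\
+C\|X_t-X'_t\|_2+\e^{-\lambda k}\|S(V_a,\omega)-S(V'_a,\omega')\|_2 .
\end{multline}
One choice is to take $\omega'=\omega$ and to obtain $W'$ by resampling the increments of $W$ on $I$. It gives
\begin{equation}\label{crude}
\cW_2(\mathsf P_k,\mathsf P_{k+1})\le C\wt v\eps .
\end{equation}

{\it Step 2: a compensated coupling.} Let $\ell\in[\eps,1]$ with $a-\ell\ge s$. Put $J=[a-\ell,a]$, and choose $\theta\in(0,\pi/2]$ with $\sin\theta=\eps\sqrt{2/\ell}$. We write $W(J)$ for the increment of $W$ over $J$.

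Take the following independent objects: the increments of $W$ off $I$, a Brownian motion $\check W$ on $J$, a standard Gaussian vector $E$, and standard Brownian bridges $\beta,\beta'$. On $J$ set
$$\d W'=\cos\theta\,\d W+\sin\theta\,\d\check W,\qquad\d\check W'=-\sin\theta\,\d W+\cos\theta\,\d\check W,$$
and let $D=\check W(J)/\sqrt\ell$, $D'=\check W'(J)/\sqrt\ell$. Define
$$\omega(r)=\beta(r)+r\frac{E+D}{\sqrt2},\qquad
\omega'(r)=\beta(r)+r\frac{E+D'}{\sqrt2},\qquad
\omega''(r)=\beta'(r)+r\frac{E-D'}{\sqrt2}.$$
On $I$, the rescaled increments of $W$ are $\omega$ and those of $W'$ are $\omega''$. Off $J\cup I$, the two motions have the same increments. Since $D$ is independent of $W|_J$, the process $W$ is a Brownian motion. Since $D'$ is independent of $W'|_J$ and $E+D'$ is independent of $E-D'$, the processes $W'$ and $\omega'$ are independent Brownian motions.

The angle is chosen so that the total increments almost agree. Indeed, $D'-D=O(\theta)$, and
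\begin{align*}
(W'-W)(J)&=\sqrt2\,\eps D+(\cos\theta-1)W(J),\\
(W'-W)(I)&=-\eps(D+D')/\sqrt2 .
\end{align*}
Since $\ell\ge\eps$, it follows that
\begin{equation}\label{cancel}
(W'-W)(J\cup I)=O(\eps^2/\sqrt\ell)=O(\eps\sqrt\ell).
\end{equation}

On $J$, both $V$ and $V'$ are adapted to the Brownian motion $(W,\check W)$, and the quadratic variation of $W'-W$ has rate at most $C\theta^2$. Gronwall's inequality gives $\|X'_r-X_r\|_p\le C\wt v\eps$ on $J$. Lemma \ref{comp}, with the difference of the noises put into $\tilde e$, then gives
\begin{equation}\label{Va}
\|V'_a-V_a\|_p\le C\wt v\theta .
\end{equation}
Let $G_*=G_{a-\ell}(X_{a-\ell})$. On $J\cup I$ both $G_r(X_r)$ and $G_r(X_r')$ are $G_*+O(\sqrt\ell)$. Hence
\begin{align*}
X'_a-X_a&=\int_J\big(\bar F_r(X'_r)-\bar F_r(X_r)\big)\d r+\int_J\big(G_r(X'_r)-G_r(X_r)\big)\d W'_r\\
&\quad+\int_JG_r(X_r)\d(W'-W)_r\ =\ G_*(W'-W)(J)+O(\eps\sqrt\ell).
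\end{align*}
On $I$ we treat each solution in its own filtration. We get $X_{a+\eps^2}-X_a=G_*W(I)+O(\eps\sqrt\ell)$, and likewise for $X'$. By \eqref{cancel}, $X'_{a+\eps^2}-X_{a+\eps^2}=O(\eps\sqrt\ell)$. After $I$ the noises coincide, so
\begin{equation}\label{slow}
X'_t-X_t=O(\eps\sqrt\ell).
\end{equation}

The last term of \eqref{step} needs care, since $\omega$ is not independent of $V'_a$. The path $\omega^0(r)=\beta(r)+rE/\sqrt2$ is independent of $(V_a,V'_a,D,D')$. Its law has density $2^{n/2}\e^{-|\omega^0(1)|^2/2}\le2^{n/2}$ with respect to Wiener measure. Moreover, $\omega$ and $\omega'$ are the shifts of $\omega^0$ by $rD/\sqrt2$ and $rD'/\sqrt2$. Under Wiener measure, a shift by $r\alpha$ adds $\sigma_t\alpha$ to the drift of \eqref{frozen}. So It\^o's formula and Gronwall's inequality give
\begin{multline*}
\E\big[|S(V_a,\omega)-S(V'_a,\omega')|^2\,\big|\,V_a,V'_a,D,D'\big]\\
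\le C\e^{C(|D|+|D'|)}\big(|V_a-V'_a|^2+\wt{V_a}^2|D-D'|^2\big).
\end{multline*}
Since $p>2$, H\"older's inequality and \eqref{Va} yield $S(V_a,\omega)-S(V'_a,\omega')=O(\eps/\sqrt\ell)$. Insert this and \eqref{slow} in \eqref{step}, with $\ell=\e^{-\lambda k}$. When this $\ell$ is admissible, we obtain
\begin{equation}\label{fine}
\cW_2(\mathsf P_k,\mathsf P_{k+1})\le C\wt v\eps\,\e^{-\lambda k/2}.
\end{equation}

{\it Step 3: summation.} Let $K$ be the integer part of $\min\{\tau/\eps^2,\lambda^{-1}\log(1/\eps)\}$. Then $\e^{-\lambda K}\le Cm_\eps(\tau)$. For $k<K$ we have $(k+1)\eps^2\le\eps\le\e^{-\lambda k}$, so \eqref{fine} applies whenever $2\e^{-\lambda k}\le\tau$. There are at most $C(1+|\log(\tau+\eps^2)|)$ other values $k<K$, and for these we use \eqref{crude}. Summing over $k<K$ proves the lemma.
\end{proof}

Call $f_t(v)$ {\it centered} if it is jointly measurable and $\bar f_t=0$ for all $t$. Suppose that $f_t$ is centered and uniformly in $\Lip_k$, where $q\ge2(k+1)$. Lemma \ref{key}, the Markov property and the Cauchy-Schwarz inequality give
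\begin{equation}\label{mix}
\big|\E[f_t(\hat V_t)\,|\,\cF_s]\big|\le C\wt{\hat V_s}^{k+1}m_\eps(t-s).
\end{equation}

\begin{lemma}\label{flu}
For such $f$,
$$\Big\|\sup_{t\le T}\Big|\int_0^tf_r(\hat V_r)\d r\Big|\Big\|_{q/(k+1)}\le C\eps .$$
\end{lemma}

\begin{proof}
Condition on $\hat V_0=v$, and let $\|\cdot\|$ be the norm of $L^{p/(k+1)}$. This exponent exceeds $2$. Split $[s,t]$ into $2^j$ intervals $[t_i,t_{i+1}]$ of length $\ell_j=2^{-j}(t-s)$, and let
$$S_j=\sum_i\E\Big[\int_{t_i}^{t_{i+1}}f_r(\hat V_r)\d r\,\Big|\,\cF_{t_i}\Big].$$
The difference between $\int_s^tf_r(\hat V_r)\d r$ and $S_j$ is a sum of $2^j$ martingale differences of size $O(\ell_j)$, so it tends to zero. The difference $S_{j+1}-S_j$ is also a sum of $2^j$ martingale differences. By \eqref{mix}, each of them, and also $S_0$ when $j=0$, has norm at most
$$C\wt v^{k+1}\int_0^{\ell_j}m_\eps(r)\d r\le C\wt v^{k+1}\big(\eps\ell_j^{3/4}+\ell_j\wedge\eps^2\big).$$
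By the BDG inequality,
$$\Big\|\int_s^tf_r(\hat V_r)\d r\Big\|\le C\wt v^{k+1}\sum_{j\ge0}\sqrt{\frac{t-s}{\ell_j}}\big(\eps\ell_j^{3/4}+\ell_j\wedge\eps^2\big)\le C\wt v^{k+1}\eps\sqrt{t-s}.$$
Kolmogorov's continuity criterion bounds the norm of the supremum by $C\wt v^{k+1}\eps$. It remains to integrate over $v$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

By Lemma \ref{key} and the convexity of $\cW_2^2$,
\begin{equation}\label{hatlaw}
\cW_2(\cL(\hat V_t),\bar\pi_t)\le Cm_\eps(t).
\end{equation}
So we may replace $\bar\pi_t$ by $\cL(\hat V_t)$ in \eqref{hat}, at the price of errors $e,\tilde e$ bounded by $Cm_\eps(t)$. In the equation for $Y^\eps$ we treat $\eps c$ as an error, whose $L^r$ norm is at most $C\eps(1+\|V^\eps_t-\hat V_t\|_r)$.

Use Lemma \ref{comp} twice: its last assertion for $r=2$, and its general form for $r=q$. For a large constant $M$, the function $\Delta(t)=\|Y^\eps_t-\hat Y_t\|_q^2+M\|Y^\eps_t-\hat Y_t\|_2^2$ then satisfies
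\begin{equation}\label{Delta}
\eps^2\Delta'(t)\le-\lambda\Delta(t)+C\big(\|X^\eps_t-\bar X_t\|_q^2+m_\eps(t)^2\big),\qquad\Delta(0)=0 .
\end{equation}
Integrating and using \eqref{m}, we get
$$\int_0^t\Delta(s)\d s\le C\eps^2+C\int_0^t\|X^\eps_s-\bar X_s\|^2_q\,\d s .$$
On the other hand,
\begin{align*}
X^\eps_t-\bar X_t&=\int_0^t(F_s-\bar F_s)(\hat V_s)\d s+\int_0^t\big(F(V^\eps_s,\pi^\eps_s)-F_s(\hat V_s)\big)\d s\\
&\quad+\int_0^t\big(G(X^\eps_s,\pi^\eps_s)-G_s(\bar X_s)\big)\d W_s .
\end{align*}
Lemma \ref{flu} with $k=0$, the BDG inequality and \eqref{hatlaw} give
$$\Big\|\sup_{s\le t}|X^\eps_s-\bar X_s|\Big\|_q^2\le C\eps^2+C\int_0^t\big(\|X^\eps_s-\bar X_s\|_q^2+\Delta(s)+m_\eps(s)^2\big)\d s .$$
Gronwall's inequality proves the first assertion. Returning to \eqref{Delta} and using \eqref{m}, we obtain
\begin{equation}\label{close}
\|V^\eps_t-\hat V_t\|_q\le Cm_\eps(t).
\end{equation}
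With \eqref{hatlaw}, this proves the second assertion. \qed

\section{The functional central limit theorem}

We now work under the assumptions of Theorem \ref{main2}, with $q=4+5\iota$. A family of random variables has {\it degree} $k$ if it is bounded in $L^{q/k}$. Degrees add under products. By Section 4, the variables $V^\eps_t$, $\hat V_t$, $Z^\eps_t$ and $(V^\eps_t-\hat V_t)/m_\eps(t)$ have degree $1$.

Put $\rho^\eps_t=(\pi^\eps_t-\bar\pi_t)/\eps$, so that $\|\rho^\eps_t\|_*\le Cm_\eps(t)/\eps$. The generator of $V^\eps$ is $\eps^{-2}\sL^\eps_t+\eps^{-1}\sC^\eps_t+\sA^\eps_t$. Here $\sL^\eps_t$ and $\sC^\eps_t$ are $\sL_t$ and $\sC_t$ with $\pi^\eps_t$ in place of $\bar\pi_t$, and $\sA^\eps_t=F\cdot\p_x+\frac12GG^*:\p_x^2$, also evaluated at $\pi^\eps_t$.

\subsection{Weak fluctuation estimates}

\begin{lemma}\label{prod}
Let $f_t\in\Lip_{2\iota}$ be centered. Let $(\Psi_r)_{s\le r\le t}$ be adapted, and suppose that $\Psi_r$ and $(\Psi_r-\Psi_{r'})/|r-r'|^{1/2}$ have degree $3+3\iota$. Then
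$$|\E[f_t(\hat V_t)\Psi_t]|\le Cm_\eps(t-s).$$
\end{lemma}

\begin{proof}
Let $\ell_j=2^{-j}(t-s)$, and write $\Psi_t=\Psi_s+\sum_{j\ge0}(\Psi_{t-\ell_{j+1}}-\Psi_{t-\ell_j})$. Apply \eqref{mix} to each term. Since $(1+2\iota)+(3+3\iota)=q$, H\"older's inequality gives the bound $Cm_\eps(t-s)+C\sum_j\sqrt{\ell_j}\,m_\eps(\ell_{j+1})$. The sum is at most $C\eps$.
\end{proof}

The next lemma shows that the first correction of the joint law is determined by $Z^\eps$.

\begin{lemma}\label{law}
For $t\le T$, we have $\|\rho^\eps_t-\sfr_t(Z^\eps_t)\|_*\le Cm_\eps(t)^2/\eps$.
\end{lemma}

\begin{proof}
Fix $t$ and $\|f\|_\cT\le1$, and let $g_s=R^t_sf-\bar f_t$. For $r\le t$ put
$$\varrho(r)=(\pi^\eps_r-\bar\pi_t)/\eps,\qquad\delta(r)=m_\eps(r)+\sqrt{t-r}.$$
Then $\cW_2(\pi^\eps_r,\bar\pi_t)\le C\delta(r)$. Since $\p_sg_s=\sL_tg_s$, It\^o's formula gives
$$\pi^\eps_r(g_0)=\pi^\eps_0(g_{r/\eps^2})+\int_0^r\pi^\eps_\tau\Big(\big[\eps^{-2}(\sL^\eps_\tau-\sL_t)+\eps^{-1}\sC^\eps_\tau+\sA^\eps_\tau\big]g_{(r-\tau)/\eps^2}\Big)\d\tau .$$
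Divide by $\eps$, and write $s=(r-\tau)/\eps^2$. By \eqref{taylor} and Lemma \ref{reg}, the integrand becomes
$$\eps^{-2}\Big(\pi^\eps_\tau\big((\sB_t[\varrho(\tau)]+\sC_t)R^t_sf\big)+O\big(\e^{-\lambda s}\delta(\tau)^2/\eps\big)\Big).$$
The function integrated against $\pi^\eps_\tau$ is in $\Lip_2$, with constant $C\e^{-\lambda s}\delta(\tau)/\eps$. So replacing $\pi^\eps_\tau$ by $\bar\pi_t$ produces an error of the same order.

Next, $\eps^{-1}\pi^\eps_r(g_0)=\varrho(r)(f)-\eps^{-1}\E[\bar f_t(X^\eps_r)-\bar f_t(\bar X_t)]$. By It\^o's formula on $[r,t]$ and Taylor's formula,
$$\eps^{-1}\E[\bar f_t(X^\eps_r)-\bar f_t(\bar X_t)]=\E[\nabla\bar f_t(\bar X_t)\cdot Z^\eps_t]+O\big(\eps+(t-r)/\eps\big).$$
Finally, $|\pi^\eps_0(g_{r/\eps^2})|\le C\e^{-\lambda r/\eps^2}$. Using \eqref{m}, we arrive at
\begin{multline*}
\varrho(r)(f)=\E[\nabla\bar f_t(\bar X_t)\cdot Z^\eps_t]\\
+\int_0^{r/\eps^2}\bar\pi_t\big((\sB_t[\varrho(r-\eps^2s)]+\sC_t)R^t_sf\big)\d s+O\big(\delta(r)^2/\eps\big).
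\end{multline*}
By \eqref{rho} and \eqref{Phi}, the bounded constant $\sfr_t(Z^\eps_t)$ satisfies the same relation, the tail of the integral being $O(\e^{-\lambda r/\eps^2})$. So $I-\bK_t$ maps the function $s\mapsto\varrho(\eps^2s)-\sfr_t(Z^\eps_t)$ to a function of norm at most $C\delta(\eps^2s)^2/\eps$. By Lemma \ref{res} and \eqref{m},
$$\|\varrho(t)-\sfr_t(Z^\eps_t)\|_*\le C\sup_{r\le t}\e^{-\lambda(t-r)/\eps^2}\delta(r)^2/\eps\le Cm_\eps(t)^2/\eps .\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Put $t_\eps=\eps^{3/2}$ and $\gamma^\eps_s=(G(\cdot,\pi^\eps_s)-G_s)/\eps$.

\smallskip
{\it Step 1: an equation for $Z^\eps$.} We claim that
\begin{equation}\label{Z}
\begin{aligned}
Z^\eps_t&=\int_0^t\big(\nabla\bar F_s(\bar X_s)Z^\eps_s+P_s[\rho^\eps_s](\hat V_s)\big)\d s\\
&\quad+\int_0^t\big(\nabla G_s(\bar X_s)Z^\eps_s+\gamma^\eps_s(\bar X_s)+\Theta_s(\hat V_s)\big)\d W_s+\cR_t,
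\end{aligned}
\end{equation}
where $\sup_t\|\cR_t\|_2\le C\eps$ and $\|\sup_t|\cR_t|\|_2\to0$.

The drift of $\eps Z^\eps$ is
$$\big[F(V^\eps_s,\pi^\eps_s)-F_s(V^\eps_s)\big]+(F_s-\bar F_s)(V^\eps_s)+\big[\bar F_s(X^\eps_s)-\bar F_s(\bar X_s)\big].$$
By Lemma \ref{time}, $\Phi_s$ is Lipschitz in $s$. So It\^o's formula applies to it, after mollification in time, and gives
\begin{align*}
\frac1\eps\int_0^t(F_s-\bar F_s)(V^\eps_s)\d s
&=\int_0^t\Big(\frac{\sL^\eps_s-\sL_s}\eps+\sC^\eps_s\Big)\Phi_s(V^\eps_s)\d s\\
&\quad+\int_0^t\p_y\Phi_s(V^\eps_s)\sigma(V^\eps_s,\pi^\eps_s)\d W_s\\
&\quad+\eps\big(\Phi_0(V^\eps_0)-\Phi_t(V^\eps_t)\big)+\eps\cR'_t .
\end{align*}
Here $\cR'$ consists of Lebesgue and It\^o integrals with integrands bounded by $C\wt{V^\eps_s}^{2+\iota}$.

Now linearize $\bar F_s$ and $G_s$ at $\bar X_s$, use \eqref{taylor}, and replace $V^\eps_s$ by $\hat V_s$ using \eqref{close}. The error in the drift is $m_\eps(s)^2/\eps$ times a variable of degree $2+\iota$. The error in the diffusion coefficient is $m_\eps(s)$ times such a variable. Since $2+\iota\le q/2$, \eqref{m} and Doob's inequality show that the suprema of their integrals are $O(\eps)$ in $L^2$.

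It remains to note that $|\Phi_t(v)|\le C|y|$, that $\|Y^\eps_t\|_2\le C$, and that $\E\sup_{t\le T}|Y^\eps_t|^4\le C\eps^{-2}$. The last bound follows by applying the BDG inequality on intervals of length $\eps^2$. This proves the claim.

\smallskip
{\it Step 2: the backward equation.} With $\rho_t$ given, $(\bar X,\bar Z)$ is a Markov diffusion. Let $w=\wt z+\wt x^{2\iota}$. Let $\cU$ be the set of functions $\phi(x,z)$ with continuous derivatives satisfying
$$|\p_x^i\p_z^j\phi|\le w^i\qquad\text{for } i\le2,\ 1\le i+j\le3 .$$
For $\phi\in\cU$ and $s\le t$, put $u(s,x,z)=\E[\phi(\bar X_t,\bar Z_t)\,|\,\bar X_s=x,\bar Z_s=z]$. We claim that $u(s,\cdot)\in C\cU$ and that $u$ solves the backward Kolmogorov equation.

The matrix $\Sigma^{1/2}_s$ need not be smooth. However, $\Sigma_s(x)$ is the second moment matrix of $H_s(x,\sY_0^{x,\bar\pi_s})$. This $L^2$-valued function of $x$ is therefore a Hilbert-Schmidt square root of $\Sigma_s(x)$. We use it, with a cylindrical Brownian motion, in place of $\Sigma_s^{1/2}\d\tilde W$.

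By Lemma \ref{reg}, this square root and the coefficients $\overline{P_s[\rho_s]}$, $G_s[\rho_s]$, $\bar\Theta_s$ are $C^2$ in $x$. They and their two derivatives are bounded by $C\wt x^{2\iota}$. Also $\nabla\bar F_s,\nabla G_s\in C^2_b$. The variational equations then give the following bounds in every $L^r$: the first two $x$-derivatives of $\bar X$ are $O(1)$, and for $0\le i\le2$,
$$\p_x^i\bar Z=O(w),\qquad\p_x^i\p_z\bar Z=O(1),\qquad\p_z^2\bar Z=0 .$$
The chain rule gives $u(s,\cdot)\in C\cU$. The backward equation follows from It\^o's formula and the continuity of the coefficients in time.

\smallskip
{\it Step 3: the initial layer.} We show that for $\phi\in\cU$ and $t\le t_\eps$,
\begin{equation}\label{layer}
|\E\phi(\bar X_t,Z^\eps_t)-\E\phi(\bar X_t,\bar Z_t)|\le C\eps+C\,\E|N^\eps_\infty-N^\eps_t|^2 .
\end{equation}
Since $\int_0^{t_\eps}m_\eps(s)\d s\le C\eps^2$, \eqref{Z} gives
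$$Z^\eps_t=N^\eps_t+\int_0^t\chi_s\d W_s+O(\eps)\quad\text{in }L^2 .$$
Here $\chi_s$ is the stochastic integrand in \eqref{Z} minus $\eps^{-1}\Gamma_{s/\eps^2}(\xi)$. By the last assertion of Lemma \ref{comp}, $\cW_2(\pi^\eps_s,\pi^0_{s/\eps^2})\le C(\eps+\sqrt s)$. Also $\|\bar X_s-\xi\|_2+\cW_2(\bar\pi_s,\bar\pi_0)\le C\sqrt s$. Hence
$$\|\chi_s\|_2\le C(1+s/\eps^2)^{1/2},\qquad\E|Z^\eps_t-N^\eps_t|^2\le C\eps .$$

Expand $\phi(\bar X_t,Z^\eps_t)$ at $(\xi,N^\eps_t)$. The quadratic remainder is at most $C(w^2|\bar X_t-\xi|^2+|Z^\eps_t-N^\eps_t|^2)$, where $w$ has degree $1+\iota$. So its mean is $O(\eps)$. In the linear term, the drift of $\bar X$ and the $O(\eps)$ remainder contribute $O(\eps)$.

For the two stochastic integrals in the linear term, we use Gaussian integration by parts given $\cF_0$. The Malliavin derivative of $\nabla\phi(\xi,N^\eps_t)$ at time $s\le t$ is $\eps^{-1}\p_z\nabla\phi(\xi,N^\eps_t)\Gamma_{s/\eps^2}(\xi)$. So their contribution is at most
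$$\frac C\eps\int_0^t\e^{-\lambda s/\eps^2}(1+s/\eps^2)^{1/2}\d s\le C\eps .$$
Thus $\E\phi(\bar X_t,Z^\eps_t)=\E\phi(\xi,N^\eps_t)+O(\eps)$.

Since $N^\eps$ is a martingale and $|\p_z^2\phi|\le1$, replacing $N^\eps_t$ by $N^\eps_\infty$ costs at most $C\E|N^\eps_\infty-N^\eps_t|^2$. The pair $(\xi,N^\eps_\infty)$ has the law of $(\xi,\bar Z_0)$. Finally, $\E\phi(\bar X_t,\bar Z_t)=\E\phi(\xi,\bar Z_0)+O(t)$ by It\^o's formula. This proves \eqref{layer}.

\smallskip
{\it Step 4: after the layer.} Let $\beta_s(x,z)=\nabla G_s(x)z+G_s[\rho_s](x)+\bar\Theta_s(x)$. On $[t_\eps,T]$ define $\hat Z$ by $\hat Z_{t_\eps}=Z^\eps_{t_\eps}$ and
$$\d\hat Z_s=\big(\nabla\bar F_s(\bar X_s)\hat Z_s+\overline{P_s[\rho_s]}(\bar X_s)\big)\d s+\big(\beta_s(\bar X_s,\hat Z_s)+H_s(\hat V_s)\big)\d W_s .$$
Both $\hat Z_r$ and $(\hat Z_r-\hat Z_{r'})/|r-r'|^{1/2}$ have degree $1+\iota$. For $t\ge t_\eps$ and $u$ as in Step 2, It\^o's formula gives
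\begin{multline}\label{gen}
\E\phi(\bar X_t,\hat Z_t)-\E u(t_\eps,\bar X_{t_\eps},Z^\eps_{t_\eps})\\
=\E\int_{t_\eps}^t\Big(\tfrac12(H_sH_s^*-\Sigma_s):\p_z^2u+H_s\beta_s^*:\p^2_zu+H_sG_s^*:\p_z\p_xu\Big)\d s .
\end{multline}
Each term of the integrand has the form $f_s(\hat V_s)\psi_s(\bar X_s,\hat Z_s)$. Here $f_s\in\Lip_{2\iota}$ is centered, and
$$|\psi_s|+|\p_z\psi_s|\le C\wt x^\iota w,\qquad|\p_x\psi_s|\le C\wt x^\iota w^2 .$$
For fixed $s$, the process $\Psi_r=\psi_s(\bar X_r,\hat Z_r)$, $r\in[t_\eps,s]$, satisfies the assumption of Lemma \ref{prod}, because $\iota+2(1+\iota)+1=3+3\iota$. So \eqref{gen} is bounded by $C\int_0^Tm_\eps(s)\d s\le C\eps$. Applying \eqref{layer} to $u(t_\eps,\cdot)$, we conclude that
\begin{equation}\label{weak}
|\E\phi(\bar X_t,\hat Z_t)-\E\phi(\bar X_t,\bar Z_t)|\le C\eps,\qquad\phi\in\cU,\quad t\in[t_\eps,T].
\end{equation}

\smallskip
{\it Step 5: proof of {\rm(i)} and {\rm(ii)}.} If $\|f\|_\cT\le1$, then $\nabla\bar f_t(x)\cdot z$ belongs to $C\cU$. So \eqref{weak} and Lemma \ref{res} give $\|\sfr_t(\hat Z_t)-\rho_t\|_*\le C\eps$. For $t\ge t_\eps$ we have $m_\eps(t)^2/\eps\le C\eps(1+|\log t|)^2$. By Lemma \ref{law},
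\begin{equation}\label{rr}
\|\rho^\eps_t-\rho_t\|_*\le C\eps(1+|\log t|)^2+C\|Z^\eps_t-\hat Z_t\|_2 .
\end{equation}
Subtract the equation for $\hat Z$ from \eqref{Z}. Use Lemma \ref{flu} for $P_s[\rho_s]-\overline{P_s[\rho_s]}\in\Lip_{2\iota}$, and the bound $|\gamma^\eps_s-G_s[\rho^\eps_s]|\le Cm_\eps(s)^2/\eps$ from \eqref{taylor}. This gives
$$\|Z^\eps_t-\hat Z_t\|^2_2\le C\eps^2+C\int_{t_\eps}^t\big(\|Z^\eps_s-\hat Z_s\|_2^2+\|\rho^\eps_s-\rho_s\|_*^2\big)\d s .$$
By \eqref{rr} and Gronwall's inequality, $\|Z^\eps_t-\hat Z_t\|_2\le C\eps$ on $[t_\eps,T]$. Now \eqref{rr} gives (ii). Assertion (i) follows from \eqref{weak} for $t\ge t_\eps$, and from \eqref{layer} for $t\le t_\eps$.

\smallskip
{\it Step 6: proof of {\rm(iii)}.} By Doob's inequality, Steps 1, 3 and 5 show that
$$\sup_{t\le t_\eps}|Z^\eps_t-N^\eps_t|+\sup_{t_\eps\le t\le T}\big(|Z^\eps_t-\hat Z_t|+|N^\eps_\infty-N^\eps_t|\big)\to0$$
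in probability. It therefore suffices to prove the convergence of $\Xi^\eps_t=(W,\bar X,\hat Z)_{t\vee t_\eps}$.

This family is tight by the $L^4$ bounds on its increments. The law of $\Xi^\eps_0$ converges to that of $(0,\xi,\bar Z_0)$. Take a smooth compactly supported test function. Its drift along $\Xi^\eps$ differs from the generator of $(W,\bar X,\bar Z)$ by terms $f_s(\hat V_s)\psi_s(\Xi^\eps_s)$. These are the terms in \eqref{gen}, together with one more from the covariation with $W$.

Multiply by a bounded $\cF_r$-measurable variable, with $r>0$, and integrate over $[r,t]$. By Lemma \ref{prod}, applied from time $r$, the expectation is $O(\eps)$. Hence every limit point solves the martingale problem of $(W,\bar X,\bar Z)$. This problem is well posed, since it has the locally Lipschitz square root of Step 2 and the equation for $\bar Z$ is linear. This proves the convergence.

If $Q(\xi)=0$ a.s., then $N^\eps=0$. Otherwise $Z^\eps_0=0$ while $Z^\eps_{t_\eps}\Rightarrow\bar Z_0$, which is not a.s.\ zero. This rules out tightness in $C[0,T]$. \qed

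\end{document}
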